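# The fundamental theorem of asset pricing under transaction costs, with several assets and jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a continuous-time market with finitely many assets, càdlàg prices and non-vanishing proportional transaction costs. We prove that a strictly consistent price system exists if and only if some market with smaller spreads has no arbitrage. The condition concerns single strategies that trade finitely often on each path. No "free lunch with vanishing risk" condition is needed. We also extend the fundamental theorem under small transaction costs from continuous to càdlàg prices, in any dimension. The proof rests on a continuous-time version of the cones of deferred trades of Jacka, Berkaoui and Warren.

## 1. Introduction

In finite discrete time, Schachermayer [S1] proved that Kabanov's multi-asset model satisfies robust no-arbitrage if and only if it has a strictly consistent price system. Campi and Schachermayer [CS] developed the model in continuous time, with càdlàg bid-ask matrices, but they *assume* that such a price system exists. We address the problem of characterising that assumption by absence of arbitrage.

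### Previous results

- Guasoni, Rásonyi and Schachermayer [GRS] treat **one risky asset with continuous price**. There is no arbitrage at any level of costs if and only if there are consistent price systems at every level. Grépat and Kabanov [GK] give a multi-asset version, again for continuous prices.
- Guasoni, Lépinette and Rásonyi [GLR] treat **one risky asset** with locally bounded càdlàg bid and ask prices. They characterise strictly consistent price systems by *robust no free lunch with vanishing risk* (RNFLVR).
- Bouchard, Lépinette and Taflin [BLT] extend the RNFLVR theorem to a continuum of assets with **continuous** exchange rates. They explicitly leave the càdlàg case for further study.
- Denis and Kabanov [DK] characterise no-arbitrage of the second kind, a stronger property, in continuous multi-asset models.
- Kühn [K] allows the spread to vanish, for **one risky asset**, using a condition that also excludes unbounded profits with bounded risk.

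### What is new

Theorem 1 solves the problem for any finite number of assets with càdlàg prices. It also replaces RNFLVR by robust no-arbitrage, which to my knowledge is new even for one risky asset. Theorem 2 removes continuity from the small-cost theorem, with the ordinary notion of admissibility. We do not treat vanishing spreads or infinitely many assets.

### The idea

Jacka, Berkaoui and Warren [JBW] work in finite discrete time. They replace the quoted trading cones by the cones $C_t$ of trades whose terms are known at time $t$, but which may need later trading to be realised. These cones satisfy
$$(C_t+\dots+C_T)\cap L^0(\mathcal F_t)\subset C_t,$$
and the cone of attainable claims is closed exactly when every $C_t$ is closed.

We take this inclusion and closedness as axioms, with the opposite sign convention. The smallest family of cones satisfying them defines our credit constraint. A terminal lower bound then propagates to all earlier times and survives limits.

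With one risky asset, [GLR] and [K] use a simpler device: freeze the position and liquidate it at one later date. Section 7 shows that, for bounded arbitrage-free markets, our cones reduce to this device. It also shows that the device fails with two risky assets. Related dual objects occur in Rokhlin's discrete-time recursion [R].

The second ingredient is a pathwise bound on trading volume. Pathwise estimates of a similar kind appear in [CPSY], under a liquidation-value constraint, and in Fukasawa's theorem for frictionless prices with a discrete state space [F].

## 2. Model and results

Fix $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},P)$ satisfying the usual conditions, with $\mathcal F=\mathcal F_T$. Stopping times take values in $[0,T]$ unless stated otherwise. Assertions about paths hold outside a null set. We use the section theorems and basic stochastic integration freely.

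### Markets

Let $d\ge2$. Fix a numéraire portfolio $u\in\mathbb R^d\setminus\{0\}$ and put $H=\{z:z\cdot u=1\}$. Write $h$ for the Hausdorff distance and $\|E\|=\max_{z\in E}|z|$.

A **market** is an adapted, $h$-càdlàg, locally bounded process $D$ of nonempty compact convex subsets of $H$. Local boundedness means that $\|D_t\|\le R_n$ on $[0,\rho_n]$, for constants $R_n$ and nondecreasing stopping times $\rho_n$ that a.s. equal $T$ eventually.

The cost and the liquidation value of $x\in\mathbb R^d$ are
$$c_t(x)=\max_{z\in D_t}z\cdot x,\qquad \ell_t(x)=\min_{z\in D_t}z\cdot x .$$
Define $c_{t-}$ in the same way from $D_{t-}$. The function $c_t$ is sublinear, and $c_t(x+ru)=c_t(x)+r$. A position $x$ is **solvent** at time $t$ if $\ell_t(x)\ge0$.

There are two main examples.

1. *A bank account and risky assets.* Take $u=e_1$, and let $D_t$ be $\{1\}$ times a product of locally bounded bid-ask intervals.
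2. *Kabanov's model.* Let $\pi$ be any adapted càdlàg process of bid-ask matrices, so that $\pi^{ij}>0$, $\pi^{ii}=1$ and $\pi^{ik}\le\pi^{ij}\pi^{jk}$. Take $u=(1,\dots,1)$ and
$$D_t=\{z\in H\cap\mathbb R^d_+:\ z^j\le\pi_t^{ij}z^i\text{ for all }i,j\}.$$
This process is automatically bounded. It is càdlàg because the set depends continuously on the matrix. Indeed, if $z$ satisfies the inequalities for $\pi$, then $\tilde z^j=\min_i\tilde\pi^{ij}z^i$ satisfies them for $\tilde\pi$, and $|\tilde z^j-z^j|\le\max_i|\tilde\pi^{ij}-\pi^{ij}|$.

Let $\mathbb B$ be the closed unit ball of $u^\perp$. We write $D'\Subset D$ if, for almost every $\omega$, there is $\eta(\omega)>0$ such that
$$D'_t+\eta\mathbb B\subset D_t\quad\text{for all }t.$$

A **consistent price system** is a pair $(Q,M)$, where $Q\sim P$ and $M$ is a càdlàg $Q$-local martingale with $M_t\in D_t$ for all $t$. It is **strictly consistent** if $\{M\}\Subset D$. In Kabanov's model $M$ is bounded, and $M_t\,E[dQ/dP\mid\mathcal F_t]$ is the usual $P$-martingale in the dual solvency cones.

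### Strategies

A **strategy from** a stopping time $\tau$ is an $\mathbb R^d$-valued process $V$ on $[\tau,T]$ with the following properties:

- $V_\tau$ is $\mathcal F_\tau$-measurable and $V1_{(\tau,T]}$ is predictable.
- Each path is constant on the open intervals of some finite partition of $[\tau,T]$.
- With $\Delta V_t=V_t-V_{t-}$ and $\Delta^+V_t=V_{t+}-V_t$,
$$c_{t-}(\Delta V_t)\le0\quad(\tau<t\le T),\qquad c_t(\Delta^+V_t)\le0\quad(\tau\le t<T).$$

Thus, as in [CS], left jumps are trades at the left-limit prices. For all processes we set $V_{T+}=V_T$. A strategy **ends solvent** if $\ell_T(V_T)\ge0$.

### Admissibility

Let $\mathcal K=(\mathcal K_\tau)$ be a family of sets $\mathcal K_\tau\subset L^0(\mathcal F_\tau;\mathbb R^d)$, indexed by the stopping times. A strategy $V$ from $\tau$ is **$\mathcal K$-admissible** if there is a constant $a\ge0$ such that
$$V_\sigma+au\in\mathcal K_\sigma\quad\text{for all stopping times }\sigma\ge\tau.$$
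Condition **NA($\mathcal K$)** says that every $\mathcal K$-admissible strategy from $0$ that has $V_0=0$ and ends solvent satisfies $\ell_T(V_T)=0$.

We call $\mathcal K$ a **margin rule** if it satisfies:

**(M1)** Each $\mathcal K_\tau$ is a convex cone, closed in probability, containing every $X\in L^0(\mathcal F_\tau;\mathbb R^d)$ with $\ell_\tau(X)\ge0$.

**(M2)** If $X\in\mathcal K_\sigma$, $B\in\mathcal F_\sigma$ and $\sigma=\tau$ on $B$, then $X1_B\in\mathcal K_\tau$.

A margin rule is **saturated** if it also satisfies the analogue of the inclusion from [JBW]:

**(M3)** If a $\mathcal K$-admissible strategy $V$ from $\tau$ ends solvent, then $V_\tau\in\mathcal K_\tau$.

The *ordinary rule* $\mathcal S_\tau=\{X:\ell_\tau(X)\ge0\}$ is the smallest margin rule. It asks that the liquidation value be bounded below. It need not be saturated.

The full spaces $L^0(\mathcal F_\tau;\mathbb R^d)$ form a saturated margin rule, and any intersection of saturated margin rules is another one. Hence there is a **smallest saturated margin rule**, which we denote by $\mathcal C$.

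From now on, **admissible** means $\mathcal C$-admissible, and $D$ is **arbitrage-free** if NA($\mathcal C$) holds. This is the weakest no-arbitrage condition given by any saturated rule. Applying (M3) to restrictions of $V$ gives
$$V\text{ admissible from }\tau\text{ and ending solvent}\ \Longrightarrow\ V_\sigma\in\mathcal C_\sigma\text{ for all }\sigma\ge\tau. \tag{1}$$

### Main results

**Theorem 1.** *For a market $D$, the following are equivalent.*

1. *(Robust no-arbitrage.) Some market $D'\Subset D$ is arbitrage-free.*
2. *$D$ has a strictly consistent price system.*

*In that case, for every random variable $f$ that is bounded below,*
$$\inf\{x\in\mathbb R:\ \exists\text{ admissible }V,\ V_0=xu,\ \ell_T(V_T)\ge f\}=\sup_{(Q,M)}E_Q f, \tag{2}$$
*where the supremum is over the consistent price systems of $D$.*

For the second theorem, let $S$ be an adapted càdlàg process whose values and left limits lie in $(0,\infty)^d$. Let $u\in\mathbb R^d_+\setminus\{0\}$, and assume that $S/(u\cdot S)$ is locally bounded. This is automatic for $u=(1,\dots,1)$. Writing $wx$ for the coordinatewise product, put
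$$D^\lambda_t=\Big\{\frac{wS_t}{u\cdot(wS_t)}:\ w\in[1,1+\lambda]^d\Big\}.$$
This is the market with exchange rates $\pi^{ij}=(1+\lambda)S^j/S^i$ for $i\neq j$. Let $\mathcal S^\lambda$ be its ordinary rule.

**Theorem 2.** *The following are equivalent.*

1. *For every $\lambda>0$, the market $D^\lambda$ satisfies NA($\mathcal S^\lambda$).*
2. *For every $\lambda>0$, the market $D^\lambda$ has a consistent price system.*

The next proposition shows that $\mathcal C$ gives credit only to positions that can really be unwound.

**Proposition 3.** *$X\in\mathcal C_\tau$ if and only if, for every $\varepsilon>0$, some admissible strategy from $\tau$ starts at $X+\varepsilon u$ and ends solvent.*

*Proof.* Let $\mathcal L_\tau$ be the set of $X$ with the second property. By (M3) and closedness, $\mathcal L_\tau\subset\mathcal C_\tau$. It suffices to show that $\mathcal L$ is a saturated margin rule.

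Each $\mathcal L_\tau$ is a convex cone. It contains the solvent positions, since these can be traded to $0$.

For (M2), let $V$ be a strategy from $\sigma$ that unwinds $X+\varepsilon u$. Start at $X1_B+\varepsilon u$ at time $\tau$, and hold $V1_B$ afterwards.

For closedness, let $X_k\in\mathcal L_\tau$ converge a.s. to $X$, and let $V^k$ unwind $X_k+\varepsilon u$. Let $B_k$ be the event that $k$ is the first index with $c_\tau(X_k-X)\le\varepsilon$. Start at $X+2\varepsilon u$, and hold $\sum_kV^k1_{B_k}$ afterwards.

Both new strategies end solvent. They are admissible by (1) and by (M1) and (M2) for $\mathcal C$. Finally, an $\mathcal L$-admissible strategy is admissible, which gives (M3) for $\mathcal L$. ∎

## 3. A pathwise bound on trading volume

If a strategy ends solvent, one cannot join it along the way at a negative cost.

**Lemma 4.** *Let $\mathcal K$ be a margin rule satisfying NA($\mathcal K$). Let $V$ be a $\mathcal K$-admissible strategy from $\tau$ that ends solvent. Then*
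$$c_{t-}(V_t)\ge0\quad(\tau<t\le T),\qquad c_t(V_t)\ge0,\ \ c_t(V_{t+})\ge0\quad(\tau\le t\le T).$$

*Proof.* Suppose the first assertion fails. Then for some $\delta>0$ the predictable set $\{t>\tau:c_{t-}(V_t)<-\delta\}$ is not evanescent. The predictable section theorem gives a predictable time $\sigma$, possibly infinite, whose graph lies in this set and which satisfies $P(\sigma\le T)>0$. Put
$$W=(V+\delta u)1_{[\sigma,T]}.$$
This is a strategy from $0$ with $W_0=0$, because $c_{\sigma-}(V_\sigma+\delta u)<0$.

Let $a$ be an admissibility constant for $V$. For every stopping time $\rho$, (M1) and (M2) give
$$W_\rho+au=(V_{\rho\vee\tau}+au)1_{\{\rho\ge\sigma\}}+\big(\delta1_{\{\rho\ge\sigma\}}+a1_{\{\rho<\sigma\}}\big)u\in\mathcal K_\rho .$$
So $W$ is $\mathcal K$-admissible, and $\ell_T(W_T)\ge\delta1_{\{\sigma\le T\}}$. This contradicts NA($\mathcal K$).

For $t<T$ we now have $c_t(V_{t+})=\lim_{s\downarrow t}c_{s-}(V_s)\ge0$. Hence $c_t(V_t)\ge c_t(V_{t+})-c_t(\Delta^+V_t)\ge0$. At $T$, use $c_T\ge\ell_T$. ∎

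**Lemma 5.** *Suppose that $D'\Subset D$ is arbitrage-free. There is a finite number $\Gamma(\omega)$, depending only on the paths of $D$ and $D'$, such that every admissible $D$-strategy from $0$ that ends solvent satisfies*
$$|V_0|+\operatorname{Var}_{[0,T]}V\le\Gamma\,|V_0|\quad\text{a.s.}$$

*Proof.* Primes refer to $D'$. Since $c'\le c$ and $\ell'\ge\ell$, the family $\mathcal C'$ is also a saturated margin rule for $D$. Hence $\mathcal C\subset\mathcal C'$. So $V$ is an admissible $D'$-strategy that ends solvent, and Lemma 4 gives
$$c'_{t-}(V_t)\ge0\qquad(0<t\le T). \tag{3}$$

Fix a path. Let $\eta$ be as in the definition of $\Subset$, and let $R=\sup_t\|D_t\|$. For $z\in D'_t$ and small $y\in\mathbb R^d$, write
$$z+y=(1+y\cdot u)\tilde z,\qquad \tilde z-z=\frac{y-(y\cdot u)z}{1+y\cdot u}\in u^\perp .$$
Choose $\kappa>0$, depending only on $\eta$, $R$ and $u$, so that $|y|\le2\kappa$ implies $1+y\cdot u>0$ and $|\tilde z-z|\le\eta$. Then $z+y$ is a positive multiple of a point of $D_t$. Taking $y=2\kappa x/|x|$, we obtain
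$$c_t(x)\le0\ \Longrightarrow\ c'_t(x)\le-2\kappa|x|. \tag{4}$$
The same holds at $t-$, since the inclusion $D'_t+\eta\mathbb B\subset D_t$ passes to left limits.

As $D'$ is càdlàg, there is a partition $0=t_0<\dots<t_N=T$ such that the $h$-oscillation of $D'$ on each $[t_i,t_{i+1})$ is at most $\kappa$.

The increment $V_{t_{i+1}}-V_{t_i}$ is the sum of the right jumps in $[t_i,t_{i+1})$ and the left jumps in $(t_i,t_{i+1}]$. By (4), each such jump $x$ satisfies $c'_{t_{i+1}-}(x)\le-\kappa|x|$. Sublinearity and (3) give
$$0\le c'_{t_{i+1}-}(V_{t_{i+1}})\le R|V_{t_i}|-\kappa\operatorname{Var}_{[t_i,t_{i+1}]}V .$$
Since $|V_{t_i}|\le|V_0|+\operatorname{Var}_{[0,t_i]}V$, induction proves the claim with $\Gamma=(1+R/\kappa)^N$. ∎

## 4. Closure

We use the following stochastic Helly theorem of Campi and Schachermayer [CS].

> Let $Y^k$ be predictable $\mathbb R^m$-valued processes with $Y^k_0=0$, whose total variations are bounded in $L^1(P')$ for some $P'\sim P$. Then there are $\tilde Y^k\in\operatorname{conv}(Y^k,Y^{k+1},\dots)$ and a predictable finite variation process $Y$ such that, almost surely, $\tilde Y^k_t\to Y_t$ for every $t\in[0,T]$.

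A limit of strategies may trade infinitely often. The next lemma replaces it by a strategy, at an arbitrarily small deterministic cost.

**Lemma 6.** *Let $V^k$ be strategies from $0$. Let $A^k$ be nondecreasing processes with $A^k_0=0$ and $\operatorname{Var}_{[s,t]}V^k\le A^k_t-A^k_s$ for all $s<t$. Suppose that, almost surely, $(V^k_t,A^k_t)\to(V_t,A_t)$ for all $t$, where $(V,A)$ is finite and predictable. Then for every $\varepsilon>0$ there is a strategy $W$ with*
$$W_0=V_0+4\varepsilon u,\qquad \ell_t(W_t-V_t)\ge0\quad\text{for all }t.$$

*Proof.* We have $|V_t-V_s|\le A_t-A_s$, so $V$ has one-sided limits. Let $s<t$, and let $E$ be a nonempty compact set. Summing over the jumps of $V^k$ and passing to the limit gives
$$\max_{z\in E}z\cdot(V_t-V_s)\le(A_t-A_s)\sup_{s\le r<t}h(D_r,E). \tag{5}$$
Shrinking the interval shows that
$$c_{t-}(\Delta V_t)\le0,\qquad c_t(\Delta^+V_t)\le0. \tag{6}$$

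*Step 1: blocks.* Put $\tau_0=0$. For $n\ge0$, put $\gamma_n=\varepsilon(2+A_{\tau_n+})^{-2}$ and
$$\tau_{n+1}=\inf\{t>\tau_n:\ h(D_t,D_{\tau_n})>\gamma_n\ \text{ or }\ A_t>A_{\tau_n+}+1\}\wedge\rho_{n+1}.$$
These are nondecreasing stopping times, and they equal $T$ eventually. Otherwise, on some path they would increase strictly once $\rho_n=T$. Since $\gamma_n\ge\varepsilon(2+A_T)^{-2}$, either $D$ or $A$ would then have no left limit at $\lim_n\tau_n$.

*Step 2: a step process.* Put $\delta_n=\varepsilon2^{-n-1}/R_{n+1}$. Subdivide block $n$ by the stopping times $\sigma_0=\tau_n$ and
$$\sigma_{j+1}=\inf\{t>\sigma_j:|V_t-V_{\sigma_j+}|>\delta_n\}\wedge\tau_{n+1}.$$
These reach $\tau_{n+1}$ in finitely many steps, because $V$ has one-sided limits. Let $U_0=V_0$, and on $(\sigma_j,\sigma_{j+1}]$ define
$$U_t=\begin{cases}V_{\sigma_j+}&\text{if }|V_t-V_{\sigma_j+}|\le\delta_n,\\ V_t&\text{otherwise.}\end{cases}$$
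The second case can occur only at $t=\sigma_{j+1}$. Thus $U$ is a predictable step process, and $U_{t+}=V_{t+}$ at every division point $t<T$. On $(\tau_n,\tau_{n+1}]$ we have $|U-V|\le\delta_n$. Therefore $\ell_t(U_t-V_t)\ge-\varepsilon$ for all $t$.

*Step 3: the cost of following $U$.* The right jump at time $0$ has nonpositive cost by (6). Now let $s=\sigma_j<t=\sigma_{j+1}$ in block $n$.

Suppose first that $|V_t-V_{s+}|>\delta_n$. Then
$$\Delta U_t=(V_{t-}-V_{s+})+\Delta V_t,\qquad \Delta^+U_t=\Delta^+V_t.$$
By (5) and (6), $c_{t-}(\Delta U_t)\le2\gamma_n(A_{t-}-A_{s+})$ and $c_t(\Delta^+U_t)\le0$.

Otherwise $\Delta U_t=0$. If $t<T$, then $\Delta^+U_t=(V_t-V_{s+})+\Delta^+V_t$, and so
$$c_t(\Delta^+U_t)\le c_t(V_t-V_{s+})\le\begin{cases}2\gamma_n(A_t-A_{s+})&\text{if }t<\tau_{n+1},\\ R_{n+1}\delta_n&\text{if }t=\tau_{n+1}.\end{cases}$$

Define the cumulative cost
$$L_t=\sum_{0<r\le t}c_{r-}(\Delta U_r)^++\sum_{0\le r<t}c_r(\Delta^+U_r)^+ .$$
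This is an adapted step process. It is predictable because $L_t=L_{t-}+c_{t-}(\Delta U_t)^+$.

If block $n$ is nonempty, the jumps at times in $(\tau_n,\tau_{n+1}]$ contribute at most
$$2\gamma_n(A_{\tau_{n+1}-}-A_{\tau_n+})+\varepsilon2^{-n-1}\ \le\ 2\varepsilon\int_{A_{\tau_n+}}^{A_{\tau_{n+1}-}}\frac{d\alpha}{(1+\alpha)^2}+\varepsilon2^{-n-1}.$$
Here we used $A_{\tau_{n+1}-}\le A_{\tau_n+}+1$. The intervals of integration do not overlap, so $L_T\le3\varepsilon$. The process $W=U+(4\varepsilon-L)u$ has the required properties. ∎

Let $\mathcal A$ be the set of real random variables $f$ such that, for every $\varepsilon>0$, some admissible strategy has $V_0=\varepsilon u$ and $\ell_T(V_T)\ge f$. It is a convex cone containing all nonpositive random variables.

**Proposition 7.** *Suppose that some $D'\Subset D$ is arbitrage-free.*

1. *If $f\in\mathcal A$ and $f\ge0$, then $f=0$.*
2. *If $f_k\in\mathcal A$, $f_k\ge-a$ for a constant $a\ge0$, and $f_k\to f$ a.s. with $f$ finite, then $f\in\mathcal A$.*
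3. *$\mathcal A\cap L^\infty$ is weak-star closed.*

*Proof.* For part 1, Lemma 5 gives $f\le\|D_T\|\,\Gamma\,\varepsilon|u|$ a.s. for every $\varepsilon>0$.

For part 2, choose admissible strategies $V^k$ with
$$V^k_0=(a+1/k)u,\qquad \ell_T(V^k_T)\ge f_k+a\ge0.$$
By (1), $V^k_\sigma\in\mathcal C_\sigma$ for all $\sigma$, whatever the original admissibility constants were.

The processes $A^k_t=\operatorname{Var}_{[0,t]}V^k$ are predictable, and $\sup_kA^k_T<\infty$ a.s. by Lemma 5. This supremum is integrable under some $P'\sim P$. The stochastic Helly theorem therefore gives forward convex combinations of $(V^k,A^k)$ that converge at all times to a predictable pair $(V,A)$.

We have $V_0=au$. Concavity of $\ell_T$ gives $\ell_T(V_T)\ge f+a$. Since $\mathcal C_\sigma$ is closed and convex, $V_\sigma\in\mathcal C_\sigma$ for every $\sigma$.

The convex combinations satisfy the hypotheses of Lemma 6. Let $W$ be the resulting strategy. By (M1), $W_\sigma\in\mathcal C_\sigma$ for all $\sigma$. Thus $W-au$ is admissible, starts at $4\varepsilon u$, and has terminal liquidation value at least $f$.

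Part 3 follows from part 2. Indeed, by the Krein–Šmulian theorem, a convex subset of $L^\infty$ is weak-star closed if its intersection with each closed ball is closed in probability (see [DS]). ∎

## 5. Proof of Theorem 1

The first lemma is a Hahn–Banach argument in the spirit of Jouini and Kallal [JK].

**Lemma 8.** *Let $Q\sim P$ satisfy $E_Qf\le0$ for all $f\in\mathcal A\cap L^\infty$. Then $(Q,M)$ is a consistent price system for some $M$.*

*Proof.* Let $\mathcal E=\bigcup_nL^\infty(\mathcal F_{\rho_n};\mathbb R^d)$. For $X\in\mathcal E$, put
$$p(X)=\inf E_Q\sum_ic_{\sigma_i}(X_i).$$
The infimum is over finite decompositions $X=\sum_iX_i$, where $X_i\in L^\infty(\mathcal F_{\sigma_i};\mathbb R^d)$ and all the stopping times $\sigma_i$ are at most some $\rho_n$.

Consider a decomposition of $0$, and put $g=\sum_ic_{\sigma_i}(X_i)\in L^\infty$. Then
$$V_t=\sum_i\big(X_i-c_{\sigma_i}(X_i)u\big)1_{\{t>\sigma_i\}}$$
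is a bounded strategy, equal to $-gu$ after $\rho_n$. Its liquidation value is therefore bounded below, so it is admissible. Moreover,
$$V_T+gu=\sum_i\big(c_T(X_i)u-X_i\big)1_{\{\sigma_i=T\}}$$
is solvent. Hence $-g\in\mathcal A$, and $E_Qg\ge0$.

It follows that $p(0)=0$. For $X\in L^\infty(\mathcal F_{\rho_n};\mathbb R^d)$, the one-term decomposition gives $p(X)\le R_nE_Q|X|$. Appending $-X$ at time $\rho_n$ to any decomposition gives $p(X)\ge-R_nE_Q|X|$. Thus $p$ is finite and sublinear.

By Hahn–Banach there is a linear functional $\varphi\le p$ on $\mathcal E$. On $L^\infty(\mathcal F_{\rho_n};\mathbb R^d)$ it satisfies $|\varphi(X)|\le R_nE_Q|X|$. So on that space $\varphi(X)=E_Q[M^n\cdot X]$ for a bounded $\mathcal F_{\rho_n}$-measurable $M^n$. Uniqueness gives $E_Q[M^{n+1}\mid\mathcal F_{\rho_n}]=M^n$. Therefore
$$M_{t\wedge\rho_n}=E_Q[M^n\mid\mathcal F_t]$$
defines a càdlàg $Q$-local martingale.

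Let $\sigma=t\wedge\rho_n$, $B\in\mathcal F_\sigma$ and $x\in\mathbb Q^d$. Then
$$E_Q[1_BM_\sigma\cdot x]=\varphi(x1_B)\le E_Q[1_Bc_\sigma(x)].$$
Since $c_\sigma$ is the support function of $D_\sigma$, we get $M_\sigma\in D_\sigma$. Letting $n\to\infty$ and using right-continuity gives $M_t\in D_t$ for all $t$. ∎

**Lemma 9.** *Let $(Q,M)$ be a consistent price system. Every admissible strategy $V$ from $\tau$ has $M\cdot V$ bounded below by a constant and satisfies*
$$E_Q[M_T\cdot V_T\mid\mathcal F_\tau]\le M_\tau\cdot V_\tau. \tag{7}$$
*In particular, $D$ is arbitrage-free.*

*Proof.* The sets $\mathcal K^M_\tau=\{X:M_\tau\cdot X\ge0\}$ form a margin rule. Let $V$ be a $\mathcal K^M$-admissible strategy from $\tau$, with constant $a$. Optional section gives $M\cdot V\ge-a$ on $[\tau,T]$.

The predictable process $V1_{(\tau,T]}$ is locally bounded. Indeed, $V_-1_{(\tau,T]}$ is adapted and left-continuous with right limits. Also, $|\Delta V_t|$ is dominated by the predictable càdlàg increasing process $\sum_{\tau<s\le t}|\Delta V_s|$.

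Hence $N=\int V1_{(\tau,T]}\cdot dM$ is a $Q$-local martingale. Summation by parts gives
$$M_t\cdot V_t=M_\tau\cdot V_\tau+N_t+\sum_{\tau<s\le t}M_{s-}\cdot\Delta V_s+\sum_{\tau\le s<t}M_s\cdot\Delta^+V_s .$$
Both sums are nonpositive, since $M_s\in D_s$ and $M_{s-}\in D_{s-}$. For each $k$, the local martingale $N1_{\{|M_\tau\cdot V_\tau|\le k\}}$ is therefore bounded below, so it is a supermartingale. This proves (7) for $\mathcal K^M$-admissible strategies.

If such a strategy ends solvent, (7) gives $M_\tau\cdot V_\tau\ge0$. So $\mathcal K^M$ is saturated, and $\mathcal C\subset\mathcal K^M$. The conclusions thus hold for all admissible strategies. Absence of arbitrage follows from $\ell_T(V_T)\le M_T\cdot V_T$. ∎

**Proof of Theorem 1.** If $(Q,M)$ is strictly consistent, then $D'=\{M\}\Subset D$ is a market. It is arbitrage-free by Lemma 9.

Conversely, let $D'\Subset D$ be arbitrage-free. The market $D''=\frac12(D'+D)$ satisfies $D'\Subset D''\Subset D$, with margin $\eta/2$ in both inclusions.

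The Kreps–Yan theorem (see [DS]) states the following. If a weak-star closed convex cone in $L^\infty$ contains $-L^\infty_+$ and meets $L^\infty_+$ only in $0$, then $E_Q\le0$ on that cone for some $Q\sim P$.

Apply Proposition 7, the Kreps–Yan theorem and Lemma 8 to $D''$. We obtain a consistent price system $(Q_0,M_0)$ for $D''$. It is strictly consistent for $D$.

It remains to prove (2). Lemma 9 gives "$\ge$". It also shows that $E_{Q_0}\le0$ on $\mathcal A\cap L^\infty$, where $\mathcal A$ now refers to $D$. Suppose the supremum $x$ in (2) is finite, and put $g_k=(f-x)\wedge k$.

If $g_k\notin\mathcal A$, weak-star separation gives a probability $Q_1\ll P$ with $E_{Q_1}\le0$ on $\mathcal A\cap L^\infty$ and $E_{Q_1}g_k>0$. For small $\theta>0$, the measure $Q=(1-\theta)Q_1+\theta Q_0\sim P$ has the same two properties. By Lemma 8, this contradicts the definition of $x$.

So every $g_k$ lies in $\mathcal A$. Proposition 7 gives $f-x\in\mathcal A$, which proves "$\le$". ∎

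## 6. Proof of Theorem 2

Statement 2 implies statement 1 by Lemma 9.

Assume statement 1. We show that each ordinary rule $\mathcal S^\lambda$ is saturated. For one risky asset, Schachermayer [S2] derives a related property from the existence of consistent price systems. Here we need it before any price system is known to exist.

Let $V$ be an $\mathcal S^\lambda$-admissible $D^\lambda$-strategy from $\tau$, with constant $a$, that ends solvent. Fix $w\in(1,1+\lambda)^d$. Take $\mu>0$ with $(1+\mu)w^i\le1+\lambda$ for all $i$.

For $v\in[1,1+\mu]^d$ we have $wv\in[1,1+\lambda]^d$ and
$$(wx)\cdot(vS_t)=x\cdot(wvS_t).$$
So $x\mapsto wx$ maps $D^\lambda$-solvent positions to $D^\mu$-solvent ones. It also maps trades of nonpositive $D^\lambda$-cost to trades of nonpositive $D^\mu$-cost. The same holds at left limits.

Hence $wV$ is a $D^\mu$-strategy that ends solvent. It is $\mathcal S^\mu$-admissible, because
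$$wV_\sigma+a(1+\lambda)u\ \ge\ w(V_\sigma+au)$$
coordinatewise.

Lemma 4 in the market $D^\mu$ gives $c^\mu_\tau(wV_\tau)\ge0$. Letting $\mu\downarrow0$ along a sequence yields $V_\tau\cdot(wS_\tau)\ge0$. This holds a.s. for all rational $w\in(1,1+\lambda)^d$, so $V_\tau\in\mathcal S^\lambda_\tau$.

Thus $\mathcal S^\lambda$ is the smallest saturated margin rule for $D^\lambda$, and every $D^\lambda$ is arbitrage-free. Each path of $S$ stays in a compact subset of $(0,\infty)^d$, so $D^{\lambda/2}\Subset D^\lambda$. Theorem 1 gives statement 2. ∎

## 7. Freezing suffices for two assets, but not for three

Define the *freezing family*
$$\mathcal G_\tau=\Big\{X\in L^0(\mathcal F_\tau;\mathbb R^d):\ \sup_{\tau\le t\le T}\ell_t(X)\ge0\Big\}.$$
For $d=2$ and $u=(1,1)$, $\mathcal G$-admissibility is the credit constraint used in [K], following [GLR].

**Proposition 10.** *Let $d=2$ and let $D$ be bounded. Then $D$ is arbitrage-free if and only if NA($\mathcal G$) holds. In that case $\mathcal C=\mathcal G$.*

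*Proof.* Let $X\in\mathcal G_\tau$ be bounded. Hold $X+\varepsilon u$ until time $\inf\{t\ge\tau:\ell_t(X)>-\varepsilon\}$, and hold $0$ afterwards. This strategy is bounded, hence admissible, and it ends solvent. By (M3), closedness and truncation, $\mathcal G\subset\mathcal C$.

It remains to show that NA($\mathcal G$) makes $\mathcal G$ a saturated margin rule. Only convexity and (M3) need proof.

Identify $H$ with $\mathbb R$. Then $D_t=[\underline s_t,\overline s_t]$, and positions are affine functions on $\mathbb R$. Put
$$b^*=\sup_{t\ge\tau}\underline s_t,\qquad a^*=\inf_{t\ge\tau}\overline s_t.$$
The quantity $\sup_{t\ge\tau}\ell_t(x)$ equals $x(b^*)$ for nondecreasing $x$, and $x(a^*)$ for nonincreasing $x$.

*Convexity.* Let $X,Y\in\mathcal G_\tau$. We need only consider the event where their slopes have strictly opposite signs. Say $X$ is increasing with zero $p\le b^*$, and $Y$ is decreasing with zero $q\ge a^*$. Both zeros are $\mathcal F_\tau$-measurable.

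Suppose that $q<r<r'<p$ with positive probability, for some constants $r,r'$. On that event, buy one unit at the first time from $\tau$ on that $\overline s<r$. Sell one unit at the first time from $\tau$ on that $\underline s>r'$. Whichever comes first, this is a bounded arbitrage, contradicting NA($\mathcal G$).

Hence $p\le q$, and $X+Y$ is nonnegative at both $p$ and $q$. If it is nondecreasing, it is nonnegative at $b^*$. Otherwise it is nonnegative at $a^*$. So $X+Y\in\mathcal G_\tau$.

*Saturation.* Let $V$ be $\mathcal G$-admissible from $\tau$ and end solvent. Lemma 4 now applies. Consider a path on which $\sup_{t\ge\tau}\ell_t(V_\tau)<0$. Since $c_\tau(V_\tau)\ge0$, the affine function $V_\tau$ is not constant. By symmetry, assume it is increasing. Then it is negative at $b^*$.

We claim that every trade preserves these two properties. Suppose $x$ has them and is traded to $y$ at the price interval $I$. Then $y\le x$ on $I$, and $\min I\le b^*$. Lemma 4 gives $s\in I$ with $y(s)\ge0$. Thus $x(s)\ge0$, so $s>b^*$ and $b^*\in I$. It follows that
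$$y(b^*)\le x(b^*)<0\le y(s),$$
which proves the claim.

After finitely many trades we get $\ell_T(V_T)\le V_T(b^*)<0$, a contradiction. ∎

**Example 11.** *There are bounded markets $D'\Subset D$ with $d=3$ such that $D'$ satisfies NA($\mathcal G$), and hence NA($\mathcal S$), while $D$ has no consistent price system.*

So Theorem 1 is false under both ordinary and freezing admissibility.

Let $T=3$ and $u=e_1$. Let $N,\xi,\zeta$ be independent and revealed at times $1,2,3$ respectively. Here $\xi$ and $\zeta$ are fair signs, and $N$ takes exactly the integer values $n\ge4$, each with positive probability. Define $D'_t=\{1\}\times I^A_t\times I^B_t$ by:

| time | $I^A_t$ | $I^B_t$ |
|---|---|---|
| $[0,1)$ | $\{-1\}$ | $[-10,10]$ |
| $[1,2)$ | $[-10,10]$ | $[-10,0]$ |
| $[2,3)$ | $\{2\xi\}$ | $[-10,10]$ |
| $3$ | $\{2\xi-\zeta\}$ | $\{\zeta-2\xi/N\}$ |

Obtain $D$ by widening each interval on both sides, by $1/10$ before time $1$ and by $1/(10N)$ from time $1$ on. Adding $11$ to all risky prices would make them positive and changes nothing else.

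*$D$ has no consistent price system.* Any such system $(Q,M)$ would be a bounded martingale. The table gives
$$M^A_2+N(M^A_3-M^A_2)+N(M^B_3-M^B_1)\ge-\frac{1+4N}{10N}\ge-\frac12 .$$
Conditioning on $\mathcal F_1$ gives $M^A_1\ge-1/2$. This contradicts $M^A_0\le-9/10$.

*$D'$ satisfies NA($\mathcal G$).* Work in $D'$. Let $V$ be $\mathcal G$-admissible, start at $0$ and end solvent. By predictability, $V_1=(\gamma_0,\alpha_0,\beta_0)$ is constant, $V_2=(\gamma,\alpha,\beta)$ is a function of $N$, and $V_3$ is a function of $(N,\xi)$. The trading constraints give
$$\gamma_0\le\alpha_0-10|\beta_0|,\qquad \gamma+10|\alpha-\alpha_0|\le\gamma_0. \tag{8}$$

The vector $z=(1,2\xi,-2\xi/N)$ is the average of the terminal prices over $\zeta$, and it lies in $D'_2$. Hence $0\le z\cdot V_3\le z\cdot V_2$. Using both values of $\xi$, we get
$$\gamma\ge2|\alpha-\beta/N|. \tag{9}$$
By (8) and (9), $\gamma$ and $\alpha$ are bounded uniformly in $N$.

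The event $\{\zeta\beta\le0\}$ has positive probability for each value of $N$. On it,
$$\sup_{2\le t\le3}\ell'_t(V_2)\le\gamma+3|\alpha|-|\beta|/2 .$$
So $\mathcal G$-admissibility forces $\beta$ to be bounded uniformly in $N$ as well.

Now (8) and (9) give $\gamma_0\ge2|\alpha_0|-2|\beta|/N$. Letting $N\to\infty$ yields
$$2|\alpha_0|\le\gamma_0\le\alpha_0-10|\beta_0|.$$
Thus $V_1=0$, and then $V_2=0$ by (8) and (9). The nonnegative terminal value therefore has average zero over $\zeta$, so it vanishes. ∎
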